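\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\par\noindent\textbf{Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\AGamL}{A\Gamma L}
\newcommand{\step}[1]{\par\bigskip\noindent\emph{#1}\par\medskip}

\title{Doubly Transitive Triangulations of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
The boundary of the tetrahedron, the $6$-vertex real projective plane, and
M\"obius' $7$-vertex torus \cite{Moebius} each have an automorphism group that
is \emph{doubly transitive} on the vertices. Kimmerle and Kouzoudi \cite{KK}
proved in 2003 that no other combinatorial surface has this property.

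Examples in higher dimensions are scarce. Besides the boundaries of simplices
there is the $16$-vertex K3 surface of Casella and K\"uhnel \cite{CK}, which is
invariant under the affine group $AGL(1,16)$. More recently, Gaifullin
\cite{Gaifullin} found $16$-dimensional manifolds with $27$ vertices on which a
subgroup of index two in $AGL(1,27)$ acts. This action is
\emph{$2$-homogeneous}, that is, transitive on the unordered pairs of vertices.
As far as we know, it has not been decided whether the list of such manifolds
is finite in every dimension, as it is for surfaces.

The main difficulty lies with the groups $AGL(1,q)$. Their point stabilizers
are cyclic, and cyclic groups of arbitrarily large order act
vertex-transitively on spheres of any fixed odd dimension, for instance on the
boundaries of cyclic polytopes. The action on a single vertex link therefore
gives no bound on $q$.

Here we prove that the list is finite in every dimension $d\geq 2$, even for
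$2$-homogeneous actions: such a manifold has at most
$\max\{(2d+1)^6,(d+4)!\}$ vertices. The affine groups are handled by a global
obstruction, an equivariant Euler class. In dimensions $3$, $5$, $7$, and $9$
we show that the boundary of the simplex is the only doubly transitive example.
Both results use the classification of the finite doubly transitive groups.
We do not determine the complete list in the remaining dimensions.

\section{The Fixed Point Method}

Throughout, $M$ is a closed connected combinatorial manifold of dimension
$d\geq 2$ with vertex set $V$ of size $n$, and $G$ is a $2$-homogeneous group of
automorphisms of $M$. We fix a vertex $v$. Any two vertices span an edge, so
the $(d-1)$-sphere $L=\lk(v)$ contains all vertices other than $v$, and the
stabilizer $G_v$ acts faithfully on $L$. Recall that $n\geq d+2$, with equality
only for the boundary $\partial\Delta_{d+1}$ of the simplex.

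If a group $H$ acts on a finite simplicial complex $K$, then the fixed point
set $K^H$ is again a simplicial complex. Its vertices are the barycenters of
those $H$-orbits of vertices that are faces of $K$, and a set of such orbits
spans a simplex if and only if their union is a face of $K$. We use three
classical facts.

\begin{itemize}
\item[(L)] (Lefschetz) If $H=\langle g\rangle$, then $\chi(K^H)$ is the
Lefschetz number of $g$. For a sphere $K$ this number is $0$ or $2$. It is $2$
if the dimension is even and $g$ preserves the orientation.

\item[(S)] (Smith; see \cite[Ch.~III]{Bredon}) If $K$ has the mod $p$ homology
of $S^r$ and $H$ is a $p$-group, then $K^H$ has the mod $p$ homology of
$S^{r(H)}$ for some $-1\leq r(H)\leq r$, where $S^{-1}=\emptyset$. For odd $p$
the difference $r-r(H)$ is even.

\item[(B)] (Borel \cite[Ch.~XIII]{Borel}) If $K$ is as in (S) and $E$ is an
elementary abelian $p$-group acting on $K$, then
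$r-r(E)=\sum_H\,(r(H)-r(E))$, where $H$ runs through the subgroups of index $p$
in $E$.
\end{itemize}

The method has five steps. Step~1 lists the groups, and Step~2 provides a bound
for all families but the one-dimensional affine groups. These are the subject
of Steps~3 and~4. Step~5 gives a further restriction in odd dimensions.

\step{Step 1 (Groups): List the candidates for $G$.}

By the classification of the doubly transitive groups
\cite[Sec.~7.3, 7.4]{Cameron}, \cite[Sec.~7.7]{DM} and by Kantor's theorem on
$2$-homogeneous groups \cite{Kantor}, one of the following holds.

\begin{itemize}
\item[(a)] $n=p^e$ with $p$ prime, $V=\F_n$, and $G$ is a subgroup of
$\AGamL(1,n)$ that contains the group $T$ of translations.
\item[(b)] $G$ contains the alternating group $A_n$.
\item[(c)] $G$ contains $PSL(k,q)$, $k\geq2$, acting on the $n=(q^k-1)/(q-1)$
points of a projective space.
\item[(d)] $G$ contains $PSU(3,q)$ or the Ree group ${}^2G_2(q)$ with
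$n=q^3+1$, or the Suzuki group $Sz(q)$ with $n=q^2+1$.
\item[(e)] $G=Sp(2k,2)$, $k\geq3$, with $n=2^{2k-1}\pm2^{k-1}$ and
$G_v=O^{\pm}(2k,2)$.
\item[(f)] $G$ is affine and $G_v$ contains $SL(k,q)$ with $n=q^k$, $k\geq 2$,
or $Sp(2k,q)$ with $n=q^{2k}$, or $G_2(q)$ with $n=q^6$ and $q>2$ even.
\item[(g)] $G$ is one of finitely many exceptional groups, all of degree
$n\leq 59^2$.
\end{itemize}

In case (b) all $(d+1)$-subsets of $V$ are facets. Since every
$(d-1)$-dimensional face lies in exactly two facets, $n=d+2$.

In case (a) we take $v=0$ and write $A=G_v\cap\F_n^*$ for the group of
multiplications in $G$. It is a cyclic normal subgroup of $G_v$ of index at
most $e$, and it acts freely on $V\setminus\{v\}$. Hence
\begin{equation}\label{eq:A}
|A|\geq\frac{n-1}{2e},\qquad\text{and}\qquad
|A|\geq\frac{n-1}{e}\quad\text{if $G$ is doubly transitive.}
\end{equation}
By $A^+$ we denote the subgroup of index at most two in $A$ that preserves the
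orientation of $L$.

\step{Step 2 (Vertex Links): Bound the groups that act on a sphere.}

The next lemma is of a kind that is familiar from the study of finite simple
groups acting on homology spheres; cf.\ Guazzi and Zimmermann \cite{GZ}.

\begin{lem}\label{lem:sphere}
Let $\Gamma$ be a group of automorphisms of a combinatorial $r$-sphere $K$,
$r\geq 1$, and let $E\leq\Gamma$ be a non-trivial elementary abelian $p$-group.
\begin{itemize}
\item[\rm(i)] If the normalizer of $E$ permutes the subgroups of index $p$ in
$E$ transitively, then there are at most $r+1$ of these subgroups.
\item[\rm(ii)] If $E$ is the additive group of a field $F$, and the normalizer
of $E$ induces the multiplications by all elements of a subgroup $C\leq F^*$,
then $|C|\leq r+1$.
\end{itemize}
\end{lem}

\begin{pf}
The set $K^E$ is a proper subpolyhedron of $K$, so $r(E)<r$. By (B), the
non-negative integers $\delta(H)=r(H)-r(E)$ have a sum between $1$ and $r+1$.
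They are constant on the orbits of the normalizer. This proves (i).

For (ii), choose $H$ with $\delta=\delta(H)>0$. The subgroups of index $p$ are
the kernels of the forms $x\mapsto{\rm Tr}_{F/\F_p}(ax)$, $a\neq 0$. Thus the
stabilizer of $H$ in $C$ is $C_0=C\cap\F_p^*$, and $\delta\,|C|/|C_0|\leq r+1$.
It remains to show that $|C_0|\leq\delta$. This is clear for $p=2$, so let $p$
be odd. Then $\delta$ is even by (S).

The group $E/H\cong\Z_p$ acts freely on $K^H\setminus K^E$. Therefore the
equivariant cohomology of the pair $(K^H,K^E)$ vanishes in high degrees. It is
computed by the spectral sequence with second page
$H^i(\Z_p;H^j(K^H,K^E;\F_p))$. This page has exactly two non-zero rows,
$j=r(E)+1$ and $j=r(H)$, both with coefficients $\F_p$. Consequently the
differential between the two rows, which raises $i$ by $\delta$, is an
isomorphism for large $i$.

An element of the normalizer that induces $c\in C_0$ acts on this spectral
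sequence, and it multiplies $H^{2i}(\Z_p;\F_p)$ by $c^{\,i}$. On each of the two
coefficient groups it acts by a sign, because the reduced mod $p$ cohomology of
a mod $p$ homology sphere is the reduction of its reduced integral cohomology
modulo torsion, which is infinite cyclic. The action commutes with the
differential, so $c^{\,\delta/2}=\pm1$ and $c^{\,\delta}=1$. As $C_0$ is cyclic,
$|C_0|\leq\delta$.
\end{pf}

\begin{cor}\label{cor:linear}
Let $k\geq 2$. If $G$ is as in case {\rm (c)}, or if $G_v$ has a subgroup
isomorphic to $SL(k,q)$, then
\begin{equation}\label{eq:linear}
\frac{q^{k-1}-1}{\gcd(k,q-1)}\leq d.
\end{equation}
In particular, $q\leq 2d+1$ if $k=2$, and $q^{k-2}\leq d$ if $k\geq 3$.
\end{cor}

\begin{pf}
Write $\F_q^{\,k}=\F_q\oplus F$ with $F=\F_{q^{k-1}}$, and let ${\rm Tr}$ and
${\rm N}$ be the trace and the norm of $F$ over $\F_q$. The maps
\[
(a,y)\mapsto(a+{\rm Tr}(cy),\,y),\quad c\in F,\qquad
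(a,y)\mapsto({\rm N}(s)^{-1}a,\,sy),\quad s\in F^*,
\]
have determinant one and preserve the line $\F_q\oplus0$. In case (c) we take
this line as $v$. The maps of the first kind form a group $E\cong F$, which
embeds in $PSL(k,q)$. Conjugation by a map of the second kind multiplies $c$ by
$(s\,{\rm N}(s))^{-1}$. The kernel of $s\mapsto s\,{\rm N}(s)$ is
$\{s\in\F_q^*: s^k=1\}$ and has order $\gcd(k,q-1)$. Now apply
Lemma~\ref{lem:sphere}(ii) to $L$.
\end{pf}

\step{Step 3 (Orientability): Exclude non-orientable manifolds in case
{\rm (a)}.}

The $1$-skeleton of the orientation cover of $M$ is a double cover of a
complete graph. The following argument is therefore close to the theory of
two-graphs with a doubly transitive group; cf.\ Taylor \cite{Taylor}.

\begin{lem}\label{lem:orient}
In case {\rm (a)}, if $n>4$ and $A\neq 1$, then $M$ is orientable.
\end{lem}

\begin{pf}
Suppose not. Then the orientation cover $\widetilde M$ is a connected
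simplicial complex with $2n$ vertices. Let $\iota$ be its deck transformation,
and let $\widetilde G$ and $\widetilde T$ be the groups of all lifts of the
elements of $G$ and $T$. The involution $\iota$ is central in $\widetilde G$,
and $\widetilde G$ is transitive on the edges of $\widetilde M$.

We claim that $\widetilde T=\langle\iota\rangle\times T'$ for a normal subgroup
$T'$ of $\widetilde G$. For odd $p$ we take the unique Sylow $p$-subgroup of
$\widetilde T$. Let $p=2$. Squaring in $\widetilde T$ defines a $G_v$-invariant
quadratic form $T\to\langle\iota\rangle\cong\F_2$. Since $e\geq3$, this form
has a non-trivial zero. The group $G_v$ is transitive on $T\setminus\{0\}$,
because the non-zero elements of $T$ are the differences of the unordered
pairs of vertices. Hence the form vanishes identically, and $\widetilde T$ is
elementary abelian. It is thus an $\F_2$-module for
$\widetilde G/\widetilde T\cong G_v$. The group $A$ has odd order and fixes no
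non-zero element of $T$, so
$\widetilde T=\langle\iota\rangle\times[\widetilde T,A]$. Since $A$ is normal
in $G_v$, the subgroup $T'=[\widetilde T,A]$ is normal in $\widetilde G$. This
proves the claim.

The group $T'$ has two orbits on the vertices of $\widetilde M$, and
$\widetilde G$ preserves this partition. By edge-transitivity, either no edge
or every edge joins the two orbits. The former is impossible since
$\widetilde M$ is connected, and the latter since $\widetilde M$ contains a
triangle.
\end{pf}

\step{Step 4 (Euler Class): Bound a cyclic group with a single fixed vertex.}

A smooth action of a cyclic group of odd prime power order on a closed oriented
manifold of positive dimension cannot have exactly one fixed point. This was
conjectured by Conner and Floyd \cite{CF} and proved by Atiyah and Bott
\cite{AB}. We need a quantitative statement for simplicial actions of arbitrary
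order. It combines the standard localization argument for Euler classes with
the trigonometric moment curve, and it uses no transitivity.

\begin{lem}\label{lem:euler}
Let a cyclic group $H$ of order $N$ act on a closed connected oriented
combinatorial $d$-manifold $M$, preserving the orientation. If $H$ fixes a
vertex $v$ and acts freely on the other vertices, then $N$ divides $(d+1)!$.
\end{lem}

\begin{pf}
Identify $H$ with the group of complex $N$-th roots of unity, and let $h\in H$
act on $U={\mathbb C}^{d+1}$ by the diagonal matrix with entries
$h,h^2,\dots,h^{d+1}$. As the action on $V\setminus\{v\}$ is free, we can
assign to each vertex $u\neq v$ a root of unity $z_u$ such that
$z_{hu}=hz_u$. Define an equivariant map $\Phi:M\to U$, affine on every simplex,
by
\[
\Phi(v)=0,\qquad \Phi(u)=(z_u,z_u^2,\dots,z_u^{d+1})\quad\text{for }u\neq v.
\]
At any point of $M$ other than $v$, the value of $\Phi$ is a positive linear
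combination of at least one and at most $d+1$ distinct vectors of the form
$(z,\dots,z^{d+1})$ with $z\neq0$. By Vandermonde's determinant these vectors
are linearly independent. So $v$ is the only zero of $\Phi$.

We use equivariant cohomology $H^*_H$ with integer coefficients, and denote by
$\pi:EH\times_HM\to BH$ the projection. We have $H^*(BH)=\Z[x]/(Nx)$, where
$x$ is the first Chern class of the character $h\mapsto h$. The Euler class of
$U$ is
\[
\varepsilon=x\cdot2x\cdots(d+1)x=(d+1)!\;x^{d+1}\in H^{2d+2}(BH)\cong\Z/N\Z .
\]
We have to show that $\varepsilon=0$.

The map $\Phi$ is a section of the bundle with fiber $U$ over $EH\times_HM$,
and it has no zero over $M\setminus\{v\}$. Hence $\pi^*\varepsilon$ restricts
to zero there, and it is the image of a class
$\alpha\in H_H^{2d+2}(M,M\setminus\{v\})$. Consider the composition
\begin{equation}\label{eq:comp}
H_H^{2d+2}(M,M\setminus\{v\})\longrightarrow H_H^{2d+2}(M)
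\longrightarrow H^{d+2}(BH;H^d(M)).
\end{equation}
The second map is integration along the fiber, that is, the edge homomorphism
to the top row of the Serre spectral sequence of $\pi$. The cohomology of the
pair $(M,M\setminus\{v\})$ is concentrated in degree $d$, and it maps
isomorphically onto $H^d(M)$, since $M$ is connected and orientable. By the
naturality of the spectral sequence, the composition (\ref{eq:comp}) is an
isomorphism. On the other hand, integration along a fiber of positive dimension
annihilates every class pulled back from the base. It follows that $\alpha=0$,
and so $\pi^*\varepsilon=0$. The fixed point $v$ provides a section of $\pi$,
whence $\varepsilon=0$.
\end{pf}

\step{Step 5 (Odd Dimensions): Find large invariant faces.}

\begin{lem}\label{lem:odd}
Let $d$ be odd. Let $H\leq G_v$ be a cyclic group that preserves the
orientation of $L$, or a $p$-group for an odd prime $p$. Then there are two
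distinct $H$-orbits in $V\setminus\{v\}$ whose union is a face of $M$.
\end{lem}

\begin{pf}
The sphere $L$ has even dimension, so $L^H\neq\emptyset$ by (L) or (S). Thus
some orbit $F\subseteq V\setminus\{v\}$ is a face of $L$. The group $H$ acts on
the sphere $\lk_M(F)$ and fixes its vertex $v$. Again by (L) or (S), the fixed
point set of this action has even Euler characteristic. It therefore has a
second vertex, which is an orbit $F'\neq\{v\}$, disjoint from $F$, such that
$F\cup F'$ is a face.
\end{pf}

In case (a), Lemma~\ref{lem:odd} for $H=A^+$ yields
\begin{equation}\label{eq:oddA}
|A|\leq 2\,|A^+|\leq d+1\qquad\text{if $d$ is odd.}
\end{equation}

\section{Finiteness Results}

\begin{thm}\label{thm:main}
Let $M$ be a closed connected combinatorial $d$-manifold, $d\geq2$, with $n$
vertices and a $2$-homogeneous group $G$ of automorphisms. Then
\[
n\leq(2d+1)^6,
\]
or else $d$ is even, $G\leq\AGamL(1,n)$, and $n<(d+4)!$.
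\end{thm}

\begin{pf}
We go through the list of Step~1. In case (b) we have $n=d+2$, and in case (g)
we have $n\leq59^2<5^6$.

In case (c), and in case (f) with $SL(k,q)$, Corollary~\ref{cor:linear} gives
$n\leq q^k\leq(2d+1)^3$. The group $Sp(2k,q)$ contains $SL(2,q^k)$, which gives
$n\leq(2d+1)^2$. The group $G_2(q)$ contains $SL(2,q)$, which gives
$n\leq(2d+1)^6$.

In case (e) the stabilizer $O^{\pm}(2k,2)$ contains $SL(k-1,2)$. If $k=3$, then
$n\leq36$. If $k\geq4$, then $2^{k-3}\leq d$ and $n<2^{2k}\leq64d^2$.

In case (d) let $p$ be the characteristic. The point stabilizer in the unitary,
Ree, or Suzuki group has a normal Sylow $p$-subgroup. The center of this
subgroup is the additive group of $\F_q$, and the stabilizer of two points
induces on it all multiplications by $\F_q^*$. By Lemma~\ref{lem:sphere}(ii) we
get $q-1\leq d$, so $n\leq(d+1)^3+1$.

Case (a) remains. Here $e\leq\log_2n$, and the function
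$\varphi(t)=(t-1)/\log_2t$ is increasing for $t>1$. If $d$ is odd, then
(\ref{eq:A}) and (\ref{eq:oddA}) give $\varphi(n)\leq2(d+1)$. If $A=1$, then
(\ref{eq:A}) gives $\varphi(n)\leq 2$. Either inequality implies
$n\leq(2d+1)^6$.

So let $d$ be even, $A\neq1$, and $n>4$. By Lemma~\ref{lem:orient} the manifold
$M$ is orientable, and $A^+$ preserves its orientation. By
Lemma~\ref{lem:euler} the order of $A^+$ divides $(d+1)!$. Together with
(\ref{eq:A}) this shows that
\[
\varphi(n)\leq\frac{n-1}{e}\leq4\,(d+1)!.
\]
For $d\geq 2$ we have $\log_2((d+4)!)\leq(d+4)(d+1)$ and $(d+2)(d+3)>4(d+1)$.
Hence $\varphi((d+4)!)>4\,(d+1)!$, and $n<(d+4)!$.
\end{pf}

\begin{cor}
In every dimension $d\geq2$ there are, up to combinatorial equivalence, only
finitely many closed combinatorial manifolds with a doubly transitive, or
merely $2$-homogeneous, automorphism group.
\end{cor}

\section{Manifolds of Odd Dimension}

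For odd $d$ there is an arithmetic restriction that does not depend on the list
of Step~1. Its first half uses the Euler characteristic in the same way as the
proofs of evasiveness for prime power degree by Rivest and Vuillemin \cite{RV}
and by Kahn, Saks, and Sturtevant \cite{KSS}.

\begin{thm}\label{thm:odd}
Let $d$ be odd and let $G$ be doubly transitive. Then every power of\/ $2$ that
divides $n-1$ is at most $d+1$, and every odd prime power that divides $n-1$ is
at most $(d+1)/2$.
\end{thm}

\begin{pf}
Let $p^a$ divide $n-1$, and let $P$ be a Sylow $p$-subgroup of $G_v$. Since
$G_v$ is transitive on $V\setminus\{v\}$, the length of every $P$-orbit in this
set is divisible by $p^a$. For odd $p$, Lemma~\ref{lem:odd} gives
$2p^a\leq d+1$.

For $p=2$ let $X$ be the complex of all faces of $M$ that do not contain $v$.
From $0=\chi(M)=\chi(X)+1-\chi(L)$ and $\chi(L)=2$ we get $\chi(X)=1$. Thus $X$
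has an odd number of non-empty faces, and one of them is invariant under $P$.
This face has at least $2^a$ vertices.
\end{pf}

\begin{cor}
Let $d$ be odd and let $G$ be doubly transitive. If $n-1$ is a prime power or
twice a prime power, or if $G$ contains $AGL(1,n)$, then
$M=\partial\Delta_{d+1}$.
\end{cor}

\begin{pf}
By Theorem~\ref{thm:odd}, or by (\ref{eq:oddA}) for the group $AGL(1,n)$, we
have $n-1\leq d+1$.
\end{pf}

This covers, in all odd dimensions, the groups $PSL(2,q)$ on the projective
line and all groups of case (d).

\begin{thm}\label{thm:small}
For $d=3,5,7,9$, the boundary of the $(d+1)$-simplex is the only closed
combinatorial $d$-manifold with a doubly transitive automorphism group.
\end{thm}

\begin{pf}
Suppose that $n>d+2$, so that case (b) does not occur. By
Theorem~\ref{thm:odd} the number $n-1$ divides $4$, $12$, $24$, or $120$,
respectively. This leaves the following possibilities:

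\medskip

\begin{tabular}{l@{\hspace{4mm}}l}
$d=3$: & none,\\[1mm]
$d=5$: & $n=13$,\\[1mm]
$d=7$: & $n=13$, $25$,\\[1mm]
$d=9$: & $n=13$, $16$, $21$, $25$, $31$, $41$, $61$, $121$.
\end{tabular}

\medskip

\noindent
By \cite[Sec.~7.3, 7.4]{Cameron}, a doubly transitive group of one of these
degrees that does not contain $A_n$ is affine, or it contains one of the groups
$PSL(3,3)$, $PSL(3,4)$, $PSL(3,5)$, $PSL(5,2)$, and $PSL(5,3)$ as in case (c).

For the last three of these groups the left-hand side of (\ref{eq:linear}) is
$24$, $15$, and $80$, which exceeds $d$. In $PSL(3,4)$ the transvections with
center $v$ form a group $E\cong\Z_2^{\,4}$, whose $15$ subgroups of index two
are permuted transitively by $SL(2,4)\leq G_v$. Lemma~\ref{lem:sphere}(i) gives
$15\leq d$, which is false. A Sylow $3$-subgroup of $PSL(3,3)$ has orbits of
lengths $1$, $3$, and $9$. By Lemma~\ref{lem:odd} there would be a face with
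$12>d+1$ vertices. So $G$ is affine.

If $n=16$, then $d=9$. By the theorem of Brehm and K\"uhnel \cite{BK}, a
combinatorial $d$-manifold with fewer than $3d/2+3$ vertices is a combinatorial
sphere, and this applies to $M$. The group $G_v$ is transitive on the non-zero
vectors of the translation group $\Z_2^{\,4}$, and hence also on its $15$
hyperplanes. Lemma~\ref{lem:sphere}(i), applied to $M$ itself, gives
$15\leq10$, a contradiction.

If $n=p^e\neq16$ and $G\leq\AGamL(1,n)$, then (\ref{eq:A}) and (\ref{eq:oddA})
give $n-1\leq10e$. This fails for $n=13$, $25$, $31$, $41$, $61$, and $121$.

In the remaining cases $n=p^2$ with $p=5$ or $p=11$, and $G_v$ contains one of
$SL(2,3)$, $SL(2,5)$, and $SL(2,p)$; see \cite[Sec.~7.3]{Cameron}. Thus $G_v$
has a subgroup $S\cong SL(2,3)$. The abelianization of $S$ has order $3$.
Therefore $S$ preserves the orientation of $L$, and $S\leq SL(2,p)$ because $3$
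does not divide $p-1$. A non-trivial element of $SL(2,p)$ of order prime to $p$
fixes no non-zero vector. So a cyclic subgroup of order $6$ in $S$ acts freely
on $V\setminus\{v\}$, and Lemma~\ref{lem:odd} once more yields a face with
$12>d+1$ vertices.
\end{pf}

\section{Table of Manifolds}

Table~\ref{tbl:examples} collects the examples mentioned at the beginning.
The last three rows belong to case (a). For M\"obius' torus the group $A=A^+$
has order $6=(d+1)!$, so the bound of Lemma~\ref{lem:euler} is attained.
Orientability cannot be dropped from that lemma: the $6$-vertex projective
plane has a symmetry of order $5$ with a single fixed vertex, and $5$ does not
divide $3!$.

\begin{table}[ht]
\small\centering
\caption{Combinatorial manifolds with a $2$-homogeneous group.}
\label{tbl:examples}
\medskip
\begin{tabular}{@{}cclll@{}}
\toprule
$d$ & $n$ & Manifold & Group & Action\\
\midrule
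$d$  & $d+2$ & $\partial\Delta_{d+1}$ & $S_{d+2}$ & doubly transitive\\
$2$  & $6$   & ${\mathbb R}{\bf P}^{\,2}$ & $PSL(2,5)$ & doubly transitive\\
$2$  & $7$   & torus \cite{Moebius} & $AGL(1,7)$ & doubly transitive\\
$4$  & $16$  & K3 surface \cite{CK} & $AGL(1,16)$ & doubly transitive\\
$16$ & $27$  & like ${\mathbb O}{\bf P}^{\,2}$ \cite{Gaifullin}
     & $\Z_3^{\,3}\rtimes\Z_{13}$ & $2$-homogeneous\\
\bottomrule
\end{tabular}
\end{table}

By \cite{KK} and Theorem~\ref{thm:small}, the table contains all doubly
transitive manifolds of dimensions $2$, $3$, $5$, $7$, and $9$. In every other
dimension Theorem~\ref{thm:main} leaves only finitely many complexes to
examine. We do not know whether $\partial\Delta_5$ and the K3 surface are the
only examples of dimension~$4$.

\end{document}
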